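\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{\large\textbf{The $\Z_p$-ranks of tamely ramified Iwasawa modules\\ of arbitrary number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-15mm}

\begin{abstract}
\noindent
We determine by how much ramification at finitely many tame primes increases the $\lambda$-invariant of the cyclotomic $\Z_p$-extension of a number field $k$. The field $k$, the prime $p$ and the ramification set $S$ are arbitrary. In particular $S$ may contain some of the primes above $p$, in which case we also determine the rank over the Iwasawa algebra. For sets of prime numbers different from $p$, the answer is a closed formula in terms of Artin representations, which extends the formulae of Itoh, Mizusawa and Ozaki. The proofs rely on the algebraic independence of $p$-adic logarithms of algebraic numbers, a proof of which was recently announced by OpenAI.
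\end{abstract}

%--------------------------------------------------------------
\section{Introduction}

Let $p$ be a prime number, $k$ a number field with $r_1$ real and $r_2$ complex places, and $k_\infty=k\Q_\infty$ its cyclotomic $\Z_p$-extension. Put $\varGamma=\Gal(k_\infty/k)$ and $\varLambda=\Z_p[[\varGamma]]$. Given a finite set $S$ of finite primes of $k$, we write $X_S$ for the Galois group of the largest abelian pro-$p$-extension of $k_\infty$ in which only primes above $S$ ramify. This is a finitely generated $\varLambda$-module, and $\lambda_S(k_\infty)$ denotes the $\Z_p$-rank of its $\varLambda$-torsion submodule. We call $S$ \emph{tame} if it contains no prime above $p$. Then $X_S$ is torsion, so $\lambda_S(k_\infty)=\dim_{\Q_p}(\Q_p\otimes_{\Z_p}X_S)$. A set of prime numbers is identified with the set of all primes of $k$ above it.

Following work of Salle \cite{Sal} for $p=2$, Itoh, Mizusawa and Ozaki \cite{IMO} computed $\lambda_S(k_\infty)-\lambda_\emptyset(k_\infty)$ for tame sets of prime numbers when $k$ is $\Q$ or imaginary quadratic. Itoh \cite{Ito} did the same for abelian $k$ and odd $p$. For CM-fields and odd $p$, Jaulent \cite{Jau21} described the real part of this difference, under Leopoldt's conjecture, by the $S$-units that are trivial at $p$, and evaluated it for abelian fields. The transcendence result behind the abelian case is Brumer's theorem \cite{Bru}. It is enough there because all Galois representations involved have dimension one. In general one meets determinants of logarithms (Remark \ref{need}).

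In this paper we treat every $k$, every $p$ and every finite set $S$ of primes of $k$, tame or not. We fix an embedding of $\overline\Q$ into $C=\overline\Q_p$ and normalize $\log_p p=0$. The place of Brumer's theorem is taken by the following statement, known as the weak $p$-adic Schanuel conjecture.

\begin{theoremA}[OpenAI, \cite{OA1} Theorem 1.1; see also \cite{OA2}]
Let $\alpha_1,\dots,\alpha_n\in\overline\Q{}^\times$. If $\log_p\alpha_1,\dots,\log_p\alpha_n$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{theoremA}

It is equivalent to state this for $\alpha_i$ close to $1$, since $\alpha_i$ can be replaced by $\alpha_i^Np^m$. We quote the result as reported in \cite{Ana} \S3. It is so far available only as a preprint, and we have not checked its proof. It enters through Lemma \ref{generic} alone, and everything else that we use is classical. A reader who does not wish to rely on it should regard our rank formulae as conditional on Theorem A.

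Let $\kappa$ be the $p$-adic cyclotomic character, and put $K=k(\mu_{p^\infty})$. Let $\X$ be the set of characters $\chi:\Gal(K/k)\to C^\times$ of finite order which agree with $\kappa$ on $\Gal(K/k_\infty)$. Then $\theta_\chi=\kappa\chi^{-1}$ is a character of $\varGamma$. We extend each $\chi\in\X$, in any way, to an odd Dirichlet character $\widetilde\chi=\omega\psi$. Here $\omega$ is the Teichm\"uller character (of conductor $4$ if $p=2$), and $\psi$ is a character of $\Gal(\Q_\infty/\Q)$ of finite order.

Write $\mathrm{Ind}_k^{\Q}1=\bigoplus_\rho\rho^{\oplus m_\rho}$ with distinct irreducible Artin representations $\rho$ of $\Gal(\overline\Q/\Q)$ over $C$. Let $d^+(\rho)$ be the dimension of the subspace fixed by a complex conjugation. For a prime number $\ell\ne p$, let $a_\ell(\rho,\chi)$ be the multiplicity of $\widetilde\chi(\ell)$ as an eigenvalue of the Frobenius at $\ell$ on the inertia invariants of $\rho$. Put $\delta(\rho,\chi)=1$ if $\rho\simeq\widetilde\chi$, and $\delta(\rho,\chi)=0$ otherwise.

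\begin{theorem}\label{main}
Let $k$ be a number field, $p$ a prime number, and $S$ a finite set of prime numbers with $p\notin S$. Then
\[
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+\sum_{\chi\in\X}\sum_\rho m_\rho\max\Big\{0,\ \sum_{\ell\in S}a_\ell(\rho,\chi)-d^+(\rho)-\delta(\rho,\chi)\Big\},
\]
where only finitely many terms are nonzero.
\end{theorem}

\begin{example}
For $k=\Q$, the term of $\chi$ is $\max\{0,\#\{\ell\in S\mid\chi(\ell)=1\}-1\}$, and we recover \cite{IMO} Theorem 1.1. If $k$ is any totally real field, then $a_\ell(\rho,\chi)\le\dim\rho=d^+(\rho)$. Hence $X_{\{\ell\}}\to X_\emptyset$ has finite kernel for every $\ell\ne p$. For abelian $k$ and odd $p$ this is \cite{Ito} Theorem 1.1.
\end{example}

Now let $S$ be any finite set of primes of $k$, and let $\varSigma$ consist of its members above $p$. Put
\[
Y_S=\Ker(X_S\to X_\varSigma),\qquad S_\chi=\{\,v\in S\setminus\varSigma\mid\chi(\mathrm{Frob}_v)=1\,\}.
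\]
Given $\chi\in\X$, choose a finite Galois extension $F/\Q$ containing $k(\mu_{2p})$ such that $\chi$ factors through $H=\Gal(F/k)$. Put $G=\Gal(F/\Q)$ and $R=C[G]$. Above each place $w$ of $\Q$ fix a place $\widetilde w$ of $F$, with decomposition group $D_w\subset G$. We take for $\widetilde p$ the place given by $F\subset C$. Define idempotents
\[
e_\chi=\frac1{|H|}\sum_{h\in H}\chi(h)^{-1}h,\qquad e_w=\frac1{|D_w|}\sum_{g\in D_w}g,\qquad\varepsilon=1-\frac1{|G|}\sum_{g\in G}g .
\]
The right ideal $W=e_\chi R$ has dimension $[k:\Q]$. It contains the subspaces
\[
B=\langle\,e_\chi g\mid g\widetilde p\text{ lies above }\varSigma\,\rangle,\qquad
V_\ell=\langle\,e_\chi ge_\ell\mid g\widetilde\ell\text{ lies above }S\,\rangle,\qquad V_\infty=We_\infty,
\]
where $g\in G$, and $\ell$ is any prime number, $p$ included. Put $Z_w=V_w\varepsilon$ for $w\in\{p,\infty\}$ and $Z_w=V_w$ for all other $w$. Finally, put
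\[
b_\chi(S)=\max_{u_w\in R}\ \dim_C\Big(B+\sum_wZ_wu_w\Big).
\]
This is the rank of an explicit matrix whose entries are polynomials of degree at most one in the coefficients of the $u_w$. It is therefore computable from the finite group $G$ and the splitting of the primes concerned.

\begin{theorem}\label{general}
Let $k$ be a number field, $p$ a prime number, and $S$ any finite set of finite primes of $k$.

{\em (i)} Put $n_\chi=|S_\chi|-b_\chi(S)+b_\chi(\varSigma)$. Then $C\otimes_{\Z_p}Y_S\simeq\bigoplus_{\chi\in\X}\theta_\chi^{\oplus n_\chi}$ as a representation of $\varGamma$. The modules $X_S$ and $X_\varSigma\oplus Y_S$ are pseudo-isomorphic to the same elementary module. In particular,
\[
\lambda_S(k_\infty)=\lambda_\varSigma(k_\infty)+\sum_{\chi\in\X}n_\chi .
\]

{\em (ii)} For every $\chi\in\X$,
\[
\rank_\varLambda X_S=r_2+\sum_{v\in\varSigma}[k_v:\Q_p]-\max_{u\in R}\dim_C(B+V_\infty u).
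\]
\end{theorem}

\begin{example}\label{degone}
Let $p$ be odd. Suppose that the primes $v\in S$ lie above distinct prime numbers $\ell\neq p$ and satisfy $k_v=\Q_\ell$. Let $P_1\ge\dots\ge P_s$ be the numbers of primes of $k_\infty$ above those $v\in S$ whose norm is $1$ modulo $p$. Then
\[
\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+\sum_{i>r_1+r_2}P_i-\delta,
\]
where $\delta=1$ if $\mu_p\subset k$ and $s>r_2$, and $\delta=0$ otherwise (see Proposition \ref{rado}).
\end{example}

\begin{remark}
As in \cite{IMO} and \cite{Ito}, the formulae are relative: we do not evaluate $\lambda_\emptyset(k_\infty)$ or $\lambda_\varSigma(k_\infty)$. The case in which $\varSigma$ contains all primes above $p$ is classical, and the $\varLambda$-rank is known for CM-fields (\cite{JM}, \cite{Jau22}). Our use of Kummer theory follows \cite{IMO}, \cite{KW} and \cite{Jau21}. The observation that algebraic independence forces the logarithm to have maximal rank on a Galois module is due to Jaulent \cite{Jau85}, and Theorem \ref{main} combines these two ideas. Theorem \ref{general} has to deal in addition with groups of $S$-units that are not Galois stable, and with modules $X_\varSigma$ that need not be torsion and in which $\theta_\chi$ may already occur.
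\end{remark}

Section 2 translates the problem into one about $S$-units, and reduces it to the constancy of a certain dimension as $\chi$ varies (Lemma \ref{reduce}). Section 3 establishes this constancy (Theorem \ref{key}) and deduces both theorems. Section 4 evaluates $b_\chi(S)$ in two further situations by means of a theorem of Lov\'asz. Section 5 shows that the natural closed formula for $b_\chi(S)$ is false for general $k$ and $S$.

%--------------------------------------------------------------
\section{Preliminaries}

No transcendence result is used in this section. Multiplicative groups are written additively once they are tensored with a field.

Let $L$ be a finite extension of some $\Q_\ell$ containing $\mu_{2p}$. Put $L_m=L(\mu_{p^m})$ and $L_\infty=L(\mu_{p^\infty})$, and let $\mathcal A(L)$ be the Galois group of the maximal abelian pro-$p$-extension of $L_\infty$. The character $\kappa$ identifies $\Gal(L_\infty/L)$ with $1+p^a\Z_p$ for some $a$. For $m\ge a$, the group of $p$-power roots of unity in $L_m$ is $\mu_{p^m}$, and the norm maps $\mu_{p^{m+1}}$ onto $\mu_{p^m}$. Hence the limit $T(L)=\varprojlim\mu_{p^m}$ under the norms is isomorphic to $\Z_p$, with Galois action through $\kappa$.

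The reciprocity maps induce a homomorphism $T(L)\to\mathcal A(L)$. If $\ell\ne p$, its image is the inertia subgroup. For a finite extension $L'/L$, the norm $T(L')\to T(L)$ is compatible with restriction. It has finite cokernel, since at every high level it raises to the power $[L'_\infty:L_\infty]$.

Put $\widehat L=C\otimes_{\Z_p}\varprojlim L^\times/L^{\times p^m}$, and fix a compatible system $(\zeta_{p^m})$ of primitive roots of unity. The rule $\sigma(\sqrt[p^m]x)=\zeta_{p^m}^{\varphi_x(\sigma)}\sqrt[p^m]x$, extended by linearity, attaches to each $x\in\widehat L$ a homomorphism $\varphi_x:\mathcal A(L)\to C$.

\begin{lemma}\label{local}
Let $\ell=p$ and $x\in\widehat L$.

{\em (i)} $\varphi_x$ vanishes on the inertia subgroup if and only if $x=0$.

{\em (ii)} $\varphi_x$ vanishes on the image of $T(L)$ if and only if $\log_pN_{L/\Q_p}x=0$.
\end{lemma}

\begin{proof}
(i) We have $\widehat L=H^1(L,C(1))$ and $H^1(\Gal(L_\infty/L),C(1))=0$, so $x\mapsto\varphi_x$ is injective. Moreover $\varphi_x(\tau\sigma\tau^{-1})=\kappa(\tau)\varphi_x(\sigma)$ for $\tau\in\Gal(L_\infty/L)$. The maximal unramified extension of $L_\infty$ is abelian over $L$, so $\tau$ acts trivially on the unramified quotient of $\mathcal A(L)$. If $\varphi_x$ factors through this quotient, it must therefore vanish.

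(ii) Let $(\xi_m)$ generate $T(L)$, and let $\sigma\in\mathcal A(L)$ be its image. Take $x\in\varprojlim L^\times/L^{\times p^m}$, and let $t\in1+p^a\Z_p$ be the value of $\kappa$ at the norm residue symbol of $x$ over $L$. Then $\log_pt=-\log_pN_{L/\Q_p}x$.

For $m\ge a$, we have $\varphi_x(\sigma)\equiv0\pmod{p^m}$ exactly when the $p^m$-th Hilbert symbol of $\xi_m$ and $x$ in $L_m$ is trivial. By skew-symmetry, this means that the norm residue symbol of $x$ over $L_m$ fixes $\sqrt[p^m]{\xi_m}$, which is a primitive $p^{2m}$-th root of unity. Since $N_{L_m/L}x=x^{p^{m-a}}$, the condition reads $t^{p^{m-a}}\equiv1\pmod{p^{2m}}$, that is, $t\equiv1\pmod{p^{m+a}}$. Thus the $\Z_p$-linear forms $x\mapsto\varphi_x(\sigma)$ and $x\mapsto\log_pN_{L/\Q_p}x$ have the same kernel. They differ by a factor in $\Q_p^\times$, and (ii) follows.
\end{proof}

For each prime of $K$ above $S$, let $L$ be the corresponding completion of $k(\mu_{2p})$, and consider the image of $T(L)\to\mathcal A(L)\to X_S$. These finitely many images generate a $\varLambda$-submodule $I_S$ of $X_S$, which is finitely generated over $\Z_p$. An open subgroup of $\Gal(K/k)$ acts on it through $\kappa$. Hence $C\otimes I_S$ is a direct sum of characters $\theta_\chi$ with $\chi\in\X$.

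The module $Y_S$ is generated by the inertia groups above $S\setminus\varSigma$, and $K/k_\infty$ is unramified at these primes. Therefore $Y_S\subset I_S$, and we have
\begin{equation}\label{seq}
0\to Y_S\to I_S\to I_\varSigma\to0,\qquad\widetilde X:=X_S/I_S=X_\varSigma/I_\varSigma .
\end{equation}

Fix $\chi\in\X$ and $F$ as in Section 1, and let $S_p$ be the set of all primes of $k$ above $p$. Let $E_S$ be the tensor product of $C$ with the group of elements of $F^\times$ that are units outside $S$. For a prime $\mathfrak P$ of $F$, we write $x_{\mathfrak P}$ for the image of $x$ in $\widehat{F_{\mathfrak P}}$. Put
\begin{align*}
A_\chi(S)&=\{\,x\in e_\chi E_S\mid x_{\mathfrak P}=0\text{ for all $\mathfrak P$ above }S_p\setminus\varSigma\,\},\\
\widetilde A_\chi&=\{\,x\in A_\chi(\varSigma)\mid\log_pN_{F_{\mathfrak P}/\Q_p}x_{\mathfrak P}=0\text{ for all $\mathfrak P$ above }p\,\}.
\end{align*}
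The elements of $\widetilde A_\chi$ are logarithmic units in the sense of \cite{Jau94}. We write $C(\theta_\chi)$ for $C$ with $\varLambda$ acting through $\theta_\chi$.

\begin{lemma}\label{kummer}
$\Hom_\varLambda(X_S,C(\theta_\chi))\simeq A_\chi(S)$ and $\Hom_\varLambda(\widetilde X,C(\theta_\chi))\simeq\widetilde A_\chi$.
\end{lemma}

\begin{proof}
Put $S'=S\cup S_p$, and let $\mathfrak G$ be the Galois group of the maximal extension of $F$ unramified outside $S'$. The Kummer sequence and the finiteness of the class group give $H^1(\mathfrak G,C(1))=E_{S'}$ (cf.\ \cite{NSW} \S8.3). Put $F_\infty=F(\mu_{p^\infty})$. The group $\Gal(F_\infty/F)\simeq\Z_p$ acts nontrivially on $C(1)$, so all its cohomology groups with these coefficients vanish. By inflation and restriction, $x\mapsto\varphi_x$ identifies $E_{S'}$ with the space of continuous homomorphisms $\varphi:\Gal(\overline\Q/F_\infty)\to C$ which are unramified outside $S'$ and satisfy $\varphi(\tau\sigma\tau^{-1})=\kappa(\tau)\varphi(\sigma)$ for $\tau\in\Gal(\overline\Q/F)$.

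For $\tau\in\Gal(\overline\Q/k)$ we have $\varphi_{\tau x}(\tau\sigma\tau^{-1})=\kappa(\tau)\varphi_x(\sigma)$. So $x\in e_\chi E_{S'}$ if and only if $\varphi_x(\tau\sigma\tau^{-1})=\theta_\chi(\tau)\varphi_x(\sigma)$ for all such $\tau$. In that case $\varphi_x$ is invariant under the finite group $\Gal(F_\infty/k_\infty)$. Since $C$ is uniquely divisible, $\varphi_x$ extends uniquely to $\Gal(\overline\Q/k_\infty)$, with the same equivariance. A homomorphism into $C$ vanishes on a group as soon as it vanishes on a subgroup of finite index. Hence
\[
e_\chi E_{S'}\simeq\Hom_\varLambda(X_{S'},C(\theta_\chi)),
\]
and vanishing on an inertia group, or on the image of some $T(L)$, can be tested over $F_\infty$.

By Lemma \ref{local} (i), $\varphi_x$ factors through $X_S$ if and only if $x_{\mathfrak P}=0$ for all $\mathfrak P$ above $S_p\setminus\varSigma$. Such an $x$ lies in $E_S$, which gives the first isomorphism. The second follows from the first, applied to $\varSigma$, and Lemma \ref{local} (ii).
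\end{proof}

\begin{lemma}\label{reduce}
Suppose that $\dim\widetilde A_\chi$ is the same for all $\chi\in\X$. Then this common value is $\rank_\varLambda X_S$, the multiplicity of $\theta_\chi$ in $C\otimes Y_S$ is $\dim A_\chi(S)-\dim A_\chi(\varSigma)$, and $X_S$ and $X_\varSigma\oplus Y_S$ are pseudo-isomorphic to the same elementary module.
\end{lemma}

\begin{proof}
Put $\varrho=\rank_\varLambda X_S=\rank_\varLambda\widetilde X$. The kernel $\mathfrak q=\mathfrak q_\chi$ of $\theta_\chi:\varLambda\to C$ is a prime of height one. For a finitely generated $\varLambda$-module $N$, the dimension of $\Hom_\varLambda(N,C(\theta_\chi))$ is the minimal number of generators of $N_{\mathfrak q}$ over the discrete valuation ring $\varLambda_{\mathfrak q}$. It equals $\rank_\varLambda N$ exactly when $N_{\mathfrak q}$ is free, and this is so for all but finitely many $\chi$. Since $\X$ is infinite, Lemma \ref{kummer} and the hypothesis show that $\dim\widetilde A_\chi=\varrho$ for every $\chi$. Hence $\widetilde X_{\mathfrak q}$ is free for every $\chi$, and
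\[
(X_S)_{\mathfrak q}\simeq\varLambda_{\mathfrak q}^{\varrho}\oplus(I_S)_{\mathfrak q},\qquad(X_\varSigma)_{\mathfrak q}\simeq\varLambda_{\mathfrak q}^{\varrho}\oplus(I_\varSigma)_{\mathfrak q}.
\]
As $C\otimes I_S$ is semisimple, $(I_S)_{\mathfrak q}$ is killed by $\mathfrak q$. So the sequence in \eqref{seq} splits after localization, and $(X_S)_{\mathfrak q}\simeq(X_\varSigma)_{\mathfrak q}\oplus(Y_S)_{\mathfrak q}$. Counting generators with Lemma \ref{kummer} gives the multiplicity of $\theta_\chi$. The same isomorphism holds at every other prime of height one, because the localization of $Y_S$ is zero there. These localizations determine the elementary module.
\end{proof}

%--------------------------------------------------------------
\section{Proofs of theorems}

The hypothesis of Lemma \ref{reduce} is supplied by the following key theorem.

\begin{theorem}\label{key}
For every $\chi\in\X$,
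\[
\dim\widetilde A_\chi=\dim V_\infty+\dim B-\max_{u\in R}\dim(B+V_\infty u),
\]
and this number does not depend on $\chi$.
\end{theorem}

We begin with two lemmas. Let $\varOmega$ be a finite set of prime numbers containing $p$, and let $M$ be the tensor product of $\Q$ with the group of elements of $F^\times$ that are units outside $\varOmega$. Put $M_C=C\otimes_\Q M$. We write $[p]\in M$ for the class of the number $p$.

\begin{lemma}\label{units}
There is an isomorphism of $\Q[G]$-modules
\[
M\simeq\Q[G]e_\infty\varepsilon\oplus\bigoplus_{\ell\in\varOmega}\Q[G]e_\ell
\]
under which the first summand is spanned by the units, the element $ge_\ell$ has divisor $g\widetilde\ell$, and $[p]$ spans the $G$-invariant line of $\Q[G]e_p$.
\end{lemma}

\begin{proof}
By Herbrand's theorem, $\Q\oplus(\Q\otimes O_F^\times)\simeq\Q[G]e_\infty$ (cf.\ \cite{NSW} \S8.7). This gives the first summand. As the class group is finite, some $\alpha_\ell\in M$ has divisor $\widetilde\ell$. Replacing it by $e_\ell\alpha_\ell$, we may assume that it is fixed by $D_\ell$. The maps $\Q[G]e_\ell\to M$, $z\mapsto z\alpha_\ell$, then split the divisor map. Finally, $\sum_gg\alpha_p$ lies in $\Q\otimes\Q^\times$ and has a nonzero divisor supported above $p$. So it is a nonzero multiple of $[p]$.
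\end{proof}

We use this isomorphism as an identification. Let $\mathcal H$ be the space of homomorphisms $f:M_C\to R$ of left $R$-modules with $f([p])=0$. By Lemma \ref{units}, its elements are exactly the maps
\begin{equation}\label{maps}
f\big((z_w)_w\big)=z_\infty u_\infty+z_p\varepsilon u_p+\sum_{\ell\in\varOmega\setminus\{p\}}z_\ell u_\ell\qquad(u_w\in R).
\end{equation}
One element of $\mathcal H$ is
\[
\Log x=\sum_{g\in G}\log_p(g^{-1}x)\,g .
\]
Fix a basis $x_1,\dots,x_n$ of $M/\Q[p]$ represented by elements of $F^\times$. By Frobenius reciprocity, the coefficients of $1\in G$ in $f(x_1),\dots,f(x_n)$ form a system of linear coordinates on $\mathcal H$.

\begin{lemma}\label{generic}
Let $\varPhi(f)$ be a matrix whose entries are polynomials over $\overline\Q$ in the coordinates of $f\in\mathcal H$. Then $\dim\Ker\varPhi(\Log)=\min_{f\in\mathcal H}\dim\Ker\varPhi(f)$.
\end{lemma}

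\begin{proof}
The coordinates of $\Log$ are $\log_px_1,\dots,\log_px_n$. If $x\in F^\times$ and $\log_px=0$, then $x^N\in p^{\Z}$ for some $N\geq1$. So these coordinates are linearly independent over $\Q$. By Theorem A they are algebraically independent over $\Q$, and hence over $\overline\Q$. Thus a minor of $\varPhi(f)$ which vanishes at $\Log$ vanishes identically.
\end{proof}

Let $R_\varSigma\subset R$ be spanned by the $g\in G$ such that $g\widetilde p$ lies above $\varSigma$. It is stable under $H$ on the left and under $D_p$ on the right, and $B=W\cap R_\varSigma$. For $\mathfrak P=g\widetilde p$, the valuation and the logarithm give $\widehat{F_{\mathfrak P}}\simeq C\oplus(C\otimes_{\Q_p}F_{\mathfrak P})$. The embeddings $F_{\mathfrak P}\to C$ are induced by the $h^{-1}$ with $h\in gD_p$. Hence, for $x\in M_C$:
\begin{itemize}
\item[(a)] $x_{\mathfrak P}=0$ if and only if $x$ has valuation $0$ at $\mathfrak P$ and the coefficients of $\Log x$ on $gD_p$ vanish;
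\item[(b)] $\log_pN_{F_{\mathfrak P}/\Q_p}x_{\mathfrak P}$ is the sum of the coefficients of $\Log x$ on $gD_p$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{key}]
Take $\varOmega=\{p\}$, so that $M_C=Re_\infty\varepsilon\oplus Re_p$. Let $\dv:M_C\to Re_p$ be the projection, which is the divisor map. The $G$-invariants of $M_C$ are spanned by $[p]$. Consequently $\mathcal H=\Hom_R(M_C,R\varepsilon)$. Moving the invariant line from one summand to the other, we also get an abstract isomorphism
\begin{equation}\label{abstract}
M_C\simeq Re_\infty\oplus Re_p\varepsilon .
\end{equation}
For $f\in\mathcal H$, put
\[
\widetilde A(f)=\{\,x\in e_\chi M_C\mid f(x)e_p=0,\ f(x)+\dv x\in R_\varSigma\,\}.
\]
When $f(x)e_p=0$, we have $(f(x)+\dv x)e_p=\dv x$. Since $R_\varSigma e_p\subset R_\varSigma$, the second condition then says that both $f(x)$ and $\dv x$ lie in $R_\varSigma$. By (a) and (b), $\widetilde A_\chi=\widetilde A(\Log)$. Lemma \ref{generic} gives $\dim\widetilde A_\chi=\min_f\dim\widetilde A(f)$.

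For $u\in R$, put
\[
\nu(u)=\dim\{\,z\in V_\infty\mid zu\in R_\varSigma\,\}=\dim V_\infty+\dim B-\dim(B+V_\infty u),
\]
and let $\nu$ be the minimum of $\nu(u)$. We must show that $\min_f\dim\widetilde A(f)=\nu$.

Let $f\in\mathcal H$. The map $x\mapsto f(x)e_p$ sends $M_C$ into $Re_p\varepsilon$. By \eqref{abstract} and semisimplicity, its kernel contains a copy of $Re_\infty$. On this copy, $f+\dv$ is right multiplication by some $u\in R$. Hence $\dim\widetilde A(f)\ge\nu(u)\ge\nu$.

Conversely, $\nu(u)=\nu$ holds on a nonempty Zariski open subset of $R$, so it holds for some invertible $u$. Define
\[
j:Re_\infty\to M_C,\qquad j(z)=(z\varepsilon,\ zue_p).
\]
If $z\varepsilon=0$, then $z$ is a multiple of $\sum_gg$, and $zue_p$ is $z$ times the augmentation of $u$, which is nonzero. So $j$ is injective. By \eqref{abstract}, its image has a complement $M'\simeq Re_p\varepsilon$. Define $f$ to be an isomorphism onto $Re_p\varepsilon$ on $M'$, and put $f(j(z))=zu(1-e_p)$. The values of $f$ lie in $R\varepsilon$, so $f\in\mathcal H$. For $x=j(z)+x'$ with $x'\in M'$, we have $f(x)e_p=f(x')$. This vanishes exactly when $x'=0$, and then
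\[
f(x)+\dv x=zu(1-e_p)+zue_p=zu .
\]
Hence $\dim\widetilde A(f)=\nu(u)=\nu$, and the formula is proved.

It remains to compare two characters $\chi,\chi'\in\X$. We have $\chi'=\chi\psi^{-1}$ for the restriction of a character $\psi$ of $\Gal(\Q_\infty/\Q)$ of finite order. By Lemma \ref{kummer}, $\dim\widetilde A_\chi$ does not depend on $F$. So we may use one field $F$ for both characters, large enough that $\psi$ factors through $G$. The automorphism $g\mapsto\psi(g)g$ of the algebra $R$ sends $e_\chi$ to $e_{\chi'}$ and preserves $R_\varSigma$. It fixes $e_\infty$, because $\Q_\infty$ is real. Therefore $\nu$ is the same for $\chi$ and $\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The places of $k$ above $w$ correspond to the double cosets $HgD_w$. The element $e_\chi ge_w$ is supported on $HgD_w$, and up to a nonzero scalar it depends only on this double coset. It is nonzero exactly when $\chi$ is trivial on the decomposition group $H\cap gD_wg^{-1}$. Since $\chi$ is unramified outside $p$ and odd at every real place, we obtain
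\[
\sum_{\ell\ne p}\dim V_\ell=|S_\chi|,\qquad\dim V_\infty=r_2 .
\]
Counting cosets $Hg$ gives $\dim B=\sum_{v\in\varSigma}[k_v:\Q_p]$. Now (ii) follows from Theorem \ref{key} and Lemma \ref{reduce}.

For (i), let $\varOmega$ consist of $p$ and the prime numbers below $S$. Lemma \ref{units} gives $e_\chi E_S=V_\infty\varepsilon\oplus\bigoplus_{\ell\in\varOmega}V_\ell$. By (a), $A_\chi(S)$ is the kernel of the map $e_\chi E_S\to W/B$ induced by $\Log$. The map \eqref{maps} sends $e_\chi E_S$ onto $\sum_wZ_wu_w$. Hence Lemma \ref{generic} yields
\[
\dim A_\chi(S)=\dim V_\infty\varepsilon+\dim V_p+|S_\chi|-\big(b_\chi(S)-\dim B\big).
\]
The spaces $V_\infty$, $V_p$ and $B$ are the same for $S$ and for $\varSigma$. Subtracting the corresponding formula for $\varSigma$, we get $\dim A_\chi(S)-\dim A_\chi(\varSigma)=n_\chi$. Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
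Choose $F$ so that $\widetilde\chi$ factors through $G$, and put $\varOmega=S\cup\{p\}$. Now $E_S=Re_\infty\varepsilon\oplus\bigoplus_{\ell\in S}Re_\ell$ is an $R$-module, and every $R$-homomorphism $E_S\to R$ extends to an element of $\mathcal H$. By (a) and Lemma \ref{generic}, $\dim A_\chi(S)$ is the minimum of $\dim e_\chi\Ker f$ over $f\in\Hom_R(E_S,R)$.

Let $\pi$ be an irreducible representation of $G$. Put $d^-(\pi)=\dim\pi-d^+(\pi)$, and let $\delta_\pi$ be $1$ or $0$ according as $\pi$ is trivial or not. The multiplicity of $\pi$ is $d^+(\pi)-\delta_\pi+\sum_{\ell\in S}\dim\pi^{D_\ell}$ in $E_S$, and $\dim\pi$ in $R$. We may choose $f$ of maximal rank on all isotypic components at once. Therefore
\[
\dim A_\chi(S)=\sum_\pi\dim(e_\chi\pi)\,\max\Big\{0,\ \sum_{\ell\in S}\dim\pi^{D_\ell}-d^-(\pi)-\delta_\pi\Big\}.
\]
In particular $A_\chi(\emptyset)=0$. Put $\rho=\pi^\vee\otimes\widetilde\chi$, where $\pi^\vee$ is the dual of $\pi$. Then
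\[
\dim e_\chi\pi=\dim\rho^H=m_\rho,\quad\dim\pi^{D_\ell}=a_\ell(\rho,\chi),\quad d^-(\pi)=d^+(\rho),\quad\delta_\pi=\delta(\rho,\chi).
\]
The formula follows from Lemma \ref{reduce}. The sum is finite because $Y_S$ is finitely generated over $\Z_p$.
\end{proof}

\begin{remark}\label{need}
If $k$ is abelian, Theorem \ref{main} needs only Brumer's theorem. Indeed, $F$ can be taken abelian, and then maximal rank just means that $\Log$ is nonzero on each nonzero isotypic component of $E_S$.

In general, information on determinants of logarithms is unavoidable. Let $k$ be totally real and $S$ a tame set of prime numbers. Then $e_\chi E_\emptyset=0$, so Lemma \ref{reduce} applies without Theorem A and gives $\lambda_S(k_\infty)-\lambda_\emptyset(k_\infty)=\sum_\chi\dim A_\chi(S)$. The formula of Theorem \ref{main} is therefore \emph{equivalent} to $\Log$ having maximal rank on the isotypic components that occur. Suppose, for instance, that $k$ is a non-Galois totally real cubic field and $S=\{\ell\}$, where $\ell$ splits completely in $k(\mu_{2p})$. Then the formula implies the nonvanishing of a $2\times2$ determinant of linear forms in logarithms, a statement of four exponentials type.
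\end{remark}

%--------------------------------------------------------------
\section{Application to further closed formulae}

We use the following theorem of Lov\'asz \cite{Lov}. Let $\mathcal V$ be a space of linear maps $U\to U'$ between finite-dimensional $C$-vector spaces, and suppose that $\mathcal V$ is spanned by maps of rank one. Then
\begin{equation}\label{lovasz}
\max_{f\in\mathcal V}\rank f=\min_{U_0\subset U}\big(\dim U/U_0+\dim\mathcal VU_0\big),
\end{equation}
where $U_0$ runs over subspaces and $\mathcal VU_0=\sum_{f\in\mathcal V}f(U_0)$. A special case is Rado's theorem: given subspaces $U_1,\dots,U_s$ of $U'$, the largest dimension of the span of vectors $x_i\in U_i$ is the minimum of $s-|J|+\dim\sum_{i\in J}U_i$ over $J\subset\{1,\dots,s\}$.

\begin{proposition}\label{rado}
Let $S$ be a tame set containing at most one prime above each prime number. For $v\in S_\chi$ above $\ell$, put $W_v=V_\ell R$. Then
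\[
n_\chi=\max_{J\subset S_\chi}\Big(|J|-\dim\sum_{v\in J}W_v(1-e_\infty\varepsilon)\Big).
\]
If moreover every $v\in S$ has local degree one over $\Q$, then
\[
n_\chi=\max\{0,\ |S_\chi|-r_1-r_2-\delta_\chi\},
\]
where $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise.
\end{proposition}

\begin{proof}
Here $B=Z_p=0$ and $b_\chi(\emptyset)=\dim Z_\infty$. The maximum defining $b_\chi(S)$ is attained with $u_\infty$ invertible. After right multiplication by $u_\infty^{-1}$, we may assume that $u_\infty=1$. Since $e_\infty\varepsilon$ is an idempotent, $Z_\infty=We_\infty\varepsilon$ is the kernel of right multiplication by $1-e_\infty\varepsilon$ on $W$. Each nonzero $V_\ell$ is a line. So $b_\chi(S)-b_\chi(\emptyset)$ is the largest dimension of the span of vectors $x_v\in W_v(1-e_\infty\varepsilon)$, where $v\in S_\chi$. Rado's theorem gives the first formula.

Suppose that $v\in S_\chi$ lies below $g\widetilde\ell$ and that $k_v=\Q_\ell$. Then $gD_\ell g^{-1}\subset H$, and $\chi$ is trivial on this group. Hence $e_\chi ge_\ell=e_\chi g$ and $W_v=W$. Finally,
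\[
\dim W(1-e_\infty\varepsilon)=[k:\Q]-(r_2-\delta_\chi)=r_1+r_2+\delta_\chi .\qedhere
\]
\end{proof}

In Example \ref{degone}, write $\chi=\omega\psi$ with $\psi$ a character of $\varGamma$. Then $|S_\chi|\ge i$ if and only if $i\le s$ and the order of $\psi$ divides $P_i$. For each $i\le s$ this holds for exactly $P_i$ characters. The trivial character belongs to $\X$ if and only if $\mu_p\subset k$. Summing the $n_\chi$ gives the formula stated there.

For arbitrary $S$, put
\[
b^*_\chi(S)=\min_{W'}\Big(\dim W'+\dim\frac{B}{B\cap W'}+\sum_w\dim\frac{Z_w}{Z_w\cap W'}\Big),
\]
where $W'$ runs over the right $R$-submodules of $W$. Reducing modulo $W'$, we see that $b_\chi(S)\le b^*_\chi(S)$. Equality means that subrepresentations of $W$ account for the whole rank.

\begin{proposition}\label{multfree}
Suppose that $\mathrm{Ind}_k^\Q1$ is multiplicity free. Then $b_\chi(S)=b^*_\chi(S)$ for every $\chi\in\X$ and every finite set $S$ of primes of $k$, tame or not.
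\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{main}, the multiplicities in $W$ are the numbers $m_\rho$. So $W$ is a sum of pairwise non-isomorphic simple modules $W_i$. The image of $R$ in $\mathrm{End}(W)$ is $\prod_i\mathrm{End}(W_i)$, which is spanned by maps of rank one. Hence \eqref{lovasz} applies to the space $\mathcal V$ of maps
\[
U=B\oplus\bigoplus_wZ_w\to W,\qquad\big(z_0,(z_w)\big)\mapsto z_0u_0+\sum_wz_wu_w\qquad(u_0,u_w\in R).
\]
The maximal rank is attained with $u_0$ invertible, so it equals $b_\chi(S)$. For a subspace $U_0\subset U$, the space $W'=\mathcal VU_0$ is a right submodule, and it contains every component of every element of $U_0$. Thus $U_0\subset(B\cap W')\oplus\bigoplus_w(Z_w\cap W')$, and $\dim U/U_0+\dim W'\ge b^*_\chi(S)$. By \eqref{lovasz}, $b_\chi(S)\ge b^*_\chi(S)$.
\end{proof}

\begin{remark}
The hypothesis holds for abelian fields. It also holds when $\Gal(\overline\Q/\Q)$ acts doubly transitively on the embeddings of $k$, for instance for fields of degree $n\geq 2$ whose normal closure has the symmetric group on $n$ letters as Galois group. In the doubly transitive case there are only four submodules $W'$ to consider.
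\end{remark}

%--------------------------------------------------------------
\section{Failure of the minimum formula}

One might hope to replace $b_\chi$ by $b^*_\chi$ in Theorem \ref{general} for every field. The following special case shows that this is impossible. It is modelled on the well-known failure of \eqref{lovasz} for skew-symmetric matrices (cf.\ \cite{Lov}).

Let $p\ge5$ and $k=\Q(\sqrt{-1},\sqrt[4]2,\sqrt3)$. We identify $G_0=\Gal(k/\Q)$ with $D\times\{\pm1\}$, where $D$ is the dihedral group of the eight signed permutation matrices of size $2$. Complex conjugation is $c=(c_0,1)$ for a reflection $c_0$. Let $\ell\not\equiv1\pmod{p^2}$ be a prime number which splits completely in $F=k(\mu_p)$. Such primes exist by Chebotarev's theorem, since $k\cap\Q(\mu_{p^\infty})=\Q$. Let $v$ be the prime of $k$ below $\widetilde\ell$, and put
\[
J=\{\,(P,\eta)\in G_0\mid{}^tP=\eta P\,\},\qquad S=\{\,gv\mid g\in J\,\}.
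\]
Each element of $D$ is symmetric or skew-symmetric, so $|S|=8$.

\begin{proposition}
We have $b_\omega(S)=14$, $b^*_\omega(S)=15$ and $b_\omega(\emptyset)=b^*_\omega(\emptyset)=8$. Consequently $\lambda_S(k_\infty)=\lambda_\emptyset(k_\infty)+2$, whereas $b^*_\omega$ would give $\lambda_\emptyset(k_\infty)+1$.
\end{proposition}

\begin{proof}
By the choice of $\ell$, we have $S_\omega=S$, and $S_\chi=\emptyset$ for $\chi\ne\omega$. Take $\chi=\omega$. As $G=G_0\times H$, we can identify $W$ with $C[G_0]$, on which $H$ acts by scalars and $\varepsilon$ acts as the identity. Then $B=Z_p=0$, the space $Z_\ell$ is spanned by $J$, and $Z_\infty=C[G_0](1-c)$ because $\omega$ is odd. In particular $b_\omega(\emptyset)=b^*_\omega(\emptyset)=8$.

The central element $z=(-I,1)$ preserves $J$. Hence $Z_\ell$, $Z_\infty$ and all right submodules decompose along the eigenspaces $W^\pm$ of $z$. Both $b_\omega(S)$ and $b^*_\omega(S)$ are sums of contributions from $W^+$ and $W^-$. In computing $b_\omega(S)$, we may assume that $u_\ell=1$ and that $u_\infty$ is invertible.

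The algebra $W^+=C[G_0/\langle z\rangle]$ is commutative, so its two contributions agree by the proof of Proposition \ref{multfree}. The space $Z_\infty^+$ is an ideal of dimension $4$, with quotient $C[G_0/\langle z,c\rangle]$. The set $J$ meets exactly three cosets of $\langle z,c\rangle$. So both contributions are $4+3=7$.

The map $(P,\eta)\mapsto(P,\eta P)$ identifies $W^-$ with $M_2(C)\times M_2(C)$. Since $D$ spans $M_2(C)$, we have
\[
Z_\ell^-=\{(P,{}^tP)\mid P\in M_2(C)\},\qquad Z_\infty^-u_\infty=\{(P,Q)\mid Px=Qy=0\}
\]
for some nonzero vectors $x,y$ depending on $u_\infty$. Both spaces have dimension $4$. Their intersection is given by $Px={}^tPy=0$, and has dimension $1$. So $W^-$ contributes $7$ to $b_\omega(S)$.

A right submodule $W'$ of $W^-$ consists of the pairs $(P,Q)$ whose images lie in two given subspaces of $C^2$, of dimensions $a$ and $a'$, say. Then
\[
\dim W'=2a+2a',\qquad\dim(Z^-_\infty\cap W')=a+a',\qquad\dim(Z^-_\ell\cap W')=aa'.
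\]
So $W^-$ contributes to $b^*_\omega(S)$ the minimum of $8+a+a'-aa'$ over $0\le a,a'\le2$, which is $8$. Thus $b_\omega(S)=14$ and $b^*_\omega(S)=15$, and Theorem \ref{general} gives $n_\omega=8-14+8=2$.
\end{proof}

%--------------------------------------------------------------
\begin{thebibliography}{99}\small

\bibitem{Bru} A. Brumer, \textit{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem{Ito} T. Itoh, \textit{On tamely ramified Iwasawa modules for the cyclotomic $\Z_p$-extension of abelian fields}, Osaka J. Math.\ \textbf{51} (2014); arXiv:1108.4266.

\bibitem{IMO} T. Itoh, Y. Mizusawa and M. Ozaki, \textit{On the $\Z_p$-ranks of tamely ramified Iwasawa modules}, Int.\ J. Number Theory \textbf{9} (2013); arXiv:1103.3916.

\bibitem{Jau85} J.-F. Jaulent, \textit{Sur l'ind\'ependance $\ell$-adique de nombres alg\'ebriques}, J. Number Theory \textbf{20} (1985), 149--158.

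\bibitem{Jau94} J.-F. Jaulent, \textit{Classes logarithmiques des corps de nombres}, J. Th\'eor.\ Nombres Bordeaux \textbf{6} (1994), 301--325.

\bibitem{Jau21} J.-F. Jaulent, \textit{Sur les modules d'Iwasawa $S$-ramifi\'es $T$-d\'ecompos\'es}, arXiv:2103.07300.

\bibitem{Jau22} J.-F. Jaulent, \textit{Conjecture cyclotomique et semi-simplicit\'e des modules d'Iwasawa}, arXiv:2211.09586.

\bibitem{JM} J.-F. Jaulent and C. Maire, \textit{Sur les invariants d'Iwasawa des tours cyclotomiques}, Canad.\ Math.\ Bull.\ \textbf{46} (2003), 178--190.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \textit{Ramification in Iwasawa modules}, arXiv:1011.6393.

\bibitem{Lov} L. Lov\'asz, \textit{Singular spaces of matrices and their application in combinatorics}, Bol.\ Soc.\ Brasil.\ Mat.\ \textbf{20} (1989), 87--99.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \textit{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

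\bibitem{OA1} OpenAI, preprint on the algebraic independence of $p$-adic logarithms of algebraic numbers, 2026; reference [OAI1] of \cite{Ana}.

\bibitem{OA2} OpenAI, preprint on the $p$-adic Schanuel conjecture, December 2026; reference [OAI2] of \cite{Ana}.

\bibitem{Sal} L. Salle, \textit{On maximal tamely ramified pro-$2$-extensions over the cyclotomic $\Z_2$-extension of an imaginary quadratic field}, Osaka J. Math.\ \textbf{47} (2010), 921--942.

\bibitem{Ana} \textit{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, December 2026, arXiv:2612.29355.

\end{thebibliography}

\end{document}
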